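\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{i\partial\bar\partial}
\newcommand{\e}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\uu}{\underline u}

\title[Interior regularity on K\"ahler manifolds]{Interior regularity for concave Hessian equations on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two interior regularity theorems for concave complex Hessian equations whose ellipticity degenerates at most like the power $-p$ of the Hessian. First, viscosity solutions of class $C^{1,\alpha}$ with $\alpha>1-2/p$ are smooth, and $C^1$ suffices when $p=2$. Second, a H\"older continuous solution is smooth on every relatively compact region cut off by a $C$-subsolution. This is a local form of Sz\'ekelyhidi's theorem. As a consequence, we determine the optimal regularity threshold for all complex Hessian quotient equations, including the J-equation.
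\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\theta)$ be a K\"ahler manifold of dimension $n\geq2$, let $\om$ be a smooth closed real $(1,1)$-form, and write $\om_u=\om+\dd u$. When $\om$ is K\"ahler, the twisted J-equation is
\begin{equation}\label{eq:J}
c\,\om_u^n=n\,\om_u^{n-1}\wedge\theta+\beta\,\om^n,\qquad \om_u>0,
\end{equation}
with constants $c>0$ and $\beta\geq0$. Suppose that $X$ is compact and that $c$ is the cohomological constant. Song--Weinkove \cite{SW08} and Zheng \cite{Zhe} proved that \eqref{eq:J} has a smooth solution exactly when some K\"ahler form $\om_v$ satisfies
\begin{equation}\label{eq:cone}
(c\,\om_v-(n-1)\theta)\wedge\om_v^{n-2}>0.
\end{equation}
Sz\'ekelyhidi \cite{Sze}, following Guan \cite{Guan}, interpreted such a $v$ as a $C$-subsolution. He showed that $C$-subsolutions give a priori estimates for a large class of concave equations on compact manifolds.

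Weak solutions appear when the data degenerate. T\^o \cite{To}, extending \cite{SW12}, constructed them for a semipositive $\theta$ and proved that they are smooth away from a divisor. Fang--Ma \cite{FM} and Liu \cite{Liu} obtained partial regularity when \eqref{eq:cone} fails. These results use the compactness of $X$ and a globally defined barrier. They leave open the local question: which property of a weak solution near a point makes it smooth there?

Some hypothesis is needed, as the examples of Pogorelov and B\l ocki \cite{Blo} show. For the real Monge--Amp\`ere equation, Urbas \cite{Urb} proved that $C^{1,\alpha}$ regularity with $\alpha>1-2/n$ suffices. The complex analogues are very recent. Chen--Hu--Sheng \cite{CHS} proved a Pogorelov estimate for the complex Monge--Amp\`ere equation; see also \cite{HS}. Deng--Hu--Huang--Liu--Sheng--Zhang \cite{DHH} reached the threshold $1-2/n$, as conjectured by B\l ocki and Dinew. Jin--Liu--Zhang \cite{JLZ} obtained the threshold $1-2/k$ for the $k$-Hessian equation. For real Hessian quotient equations, see \cite{LT,QY} and the references there.

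In this paper we treat general concave equations. Let $\lambda(\chi)\in\R^n$ be the eigenvalues of a real $(1,1)$-form $\chi$ with respect to $\theta$. Let $S\subset\R^m$ be open and convex, and let $\psi:X\to S$ be smooth. We consider
\begin{equation}\label{eq:main}
(\lambda(\om_u),\psi)\in\partial\cC,
\end{equation}
where $\cC$ is a relatively closed subset of $\R^n\times S$ with the following properties.
\begin{itemize}
\item[(A1)] The set $\cC$ is convex. Each slice $\cC_s\subset\R^n$ is symmetric, is neither empty nor $\R^n$, and satisfies $\cC_s+[0,\infty)^n\subset\cC_s$.
\item[(A2)] Near its boundary, $\cC=\{f\geq0\}$ for a smooth function $f(\lambda,s)$ with $f_i:=\partial f/\partial\lambda_i>0$. There is $p\geq2$ such that, on $\partial\cC$ and locally uniformly in $s$,
\[
\min_i f_i\geq C^{-1}(1+|\lambda|)^{-p}\sum_j f_j,\qquad |\partial_sf|\leq C\sum_jf_j.
\]
\end{itemize}
If $\cC$ is semialgebraic, the first inequality holds for some $p$ by the \L ojasiewicz inequality. Our main results are the following.

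\begin{theorem}\label{thm:1}
Assume {\rm(A1)} and {\rm(A2)}. Let $u\in C^1(X)$ be a viscosity solution of \eqref{eq:main}. Suppose that $\nabla u$ has, locally, a modulus of continuity
\[
\varpi(r)=o(r^{1-2/p})\qquad\text{as }r\to0.
\]
Then $u$ is smooth. Its interior $C^k$ norms are bounded in terms of $\theta,\om,\psi,\cC$, the local $C^1$ norm of $u$, and $\varpi$.
\end{theorem}

The \emph{singular set} $\Sigma$ of $u$ is the complement of the largest open set on which $u$ is smooth. Viscosity solutions and $C$-subsolutions are defined in Section~\ref{sect:prelim}.

\begin{theorem}\label{thm:2}
Assume {\rm(A1)} and {\rm(A2)}. Let $u$ be a locally H\"older continuous viscosity solution of \eqref{eq:main}. If $v$ is a $C$-subsolution on an open set $U$, then the restriction of $v-u$ to $\Sigma\cap U$ has no local maximum. In particular:
\begin{itemize}
\item[(i)] if $U\Subset X$, $v\in C^0(\overline U)$ and $v\leq u$ on $\partial U$, then $u$ is smooth on $\{v>u\}$;
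\item[(ii)] no smooth strictly plurisubharmonic function has a local maximum when restricted to $\Sigma$.
\end{itemize}
\end{theorem}

Part (i) characterizes the regular set. Indeed, if $u$ is smooth near $z_0$, then $v=u+\e(r^2-|z-z_0|^2)$ is such a function on $B_r(z_0)$ for small $r$ and $\e$. Thus the condition that governs solvability on a compact manifold also governs local regularity.

Let $\sigma_k$ be the $k$-th elementary symmetric function and $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$.

\begin{corollary}\label{cor:quot}
Let $0\leq l<k\leq n$ and $p=\max\{k-l,2\}$, and let $\psi>0$ be smooth. Consider the equation
\begin{equation}\label{eq:quot}
\frac{\sigma_k}{\sigma_l}(\lambda(\om_u))=\psi^{k-l},\qquad\lambda(\om_u)\in\Gamma_k.
\end{equation}
Every viscosity solution of class $C^{1,\alpha}$ with $\alpha>1-2/p$ is smooth. If $k-l\leq2$, every $C^1$ viscosity solution is smooth.

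These thresholds are optimal whenever $k\geq2$. On $\C^n$, for a suitable smooth $\psi>0$, there is a nonsmooth viscosity solution which is locally $C^{1,1-2/p}$ if $p>2$ and locally Lipschitz if $p=2$.
\end{corollary}

The case $l=0$ is that of \cite{DHH,JLZ}. To our knowledge, the cases $l\geq1$ have not appeared in the literature. For the equation studied in \cite{To} we obtain the following.

\begin{corollary}\label{cor:J}
Let $(X,\om)$ be K\"ahler, and let $\theta$ be a smooth closed semipositive $(1,1)$-form.
\begin{itemize}
\item[(i)] Every $C^1$ viscosity solution of \eqref{eq:J} on an open subset of $\{\theta>0\}$ is smooth.
\item[(ii)] Suppose that $X$ is compact, that $\theta>0$ outside a divisor $D$, and that \eqref{eq:cone} holds for some K\"ahler form $\om_v$. Then every bounded, locally H\"older continuous viscosity solution on $X\setminus D$ is smooth.
\end{itemize}
\end{corollary}

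A key ingredient of the proofs is a substitute for the cutoff function in Pogorelov's argument. We use the test function of Hou--Ma--Wu \cite{HMW}, with a coefficient proportional to the logarithm of the unknown maximum $M$ of the Hessian. Near a point where a $C$-subsolution almost touches the solution, this bounds the Hessian by a small power of $M$, times the usual gradient factor (Proposition~\ref{prop:three}).

The second ingredient is an approximation of viscosity solutions by exact smooth solutions, whose complex Hessians obey the same bound as those of a mollification (Proposition~\ref{prop:approx}). Its proof uses a penalization in the manner of Berman \cite{Ber}. The approximations at one scale provide the $C$-subsolutions needed to estimate those at finer scales.

\section{Preliminaries}\label{sect:prelim}

\subsection{The normalized operator}
As with the canonical operators of Harvey--Lawson \cite{HL}, set
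\[
g(\lambda,s)=\max\{t:\lambda-t(1,\dots,1)\in\cC_s\}.
\]
By (A1), $g$ is finite, symmetric in $\lambda$, and jointly concave in $(\lambda,s)$. It vanishes exactly on $\partial\cC$, and $|g|\leq C(1+|\lambda|)$ locally uniformly in $s$. By (A2) and the implicit function theorem, $g$ is smooth and
\begin{equation}\label{eq:g}
\sum_i g_i=1,\qquad g_i\geq C^{-1}(1+|\lambda|)^{-p},\qquad|\partial_sg|\leq C.
\end{equation}
Symmetry and concavity give $g(\lambda,s)\leq g(0,s)+\frac1n\sum\lambda_i$. Ordering $\lambda_1\geq\dots\geq\lambda_n$, we deduce that
\begin{equation}\label{eq:lower}
g(\lambda,s)\geq0\quad\Longrightarrow\quad|\lambda|\leq C\max\{\lambda_1,1\}.
\end{equation}

Put $G(\chi)=g(\lambda(\chi),\psi)$. This operator is smooth, increasing and concave in $\chi$, and $G(\chi+t\theta)=G(\chi)+t$. Equation \eqref{eq:main} reads $G(\om_u)=0$.

\begin{definition}
A continuous function $u$ is a \emph{viscosity solution} if $G(\om_\xi)\geq0$ wherever a smooth function $\xi$ touches $u$ from above, and $G(\om_\xi)\leq0$ wherever $\xi$ touches $u$ from below.

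A $C^2$ function $v$ is a \emph{$C$-subsolution} if, at each point and for each unit $(1,0)$-form $\nu$, we have $G(\om_v+T\,i\nu\wedge\bar\nu)>0$ for large $T$.
\end{definition}

On a compact set, a $C$-subsolution admits constants $T\geq0$ and $\eta>0$ such that
\begin{equation}\label{eq:sub}
G(\om_v+T\,i\nu\wedge\bar\nu)\geq\eta\qquad\text{for all unit }\nu.
\end{equation}
By Cauchy interlacing, this notion agrees with that of \cite{Sze}. For \eqref{eq:J} it means that $\om_v>0$ and \eqref{eq:cone} holds.

\subsection{Local setting}\label{sect:local}
Both theorems are local. Adding a local potential of $\om$ to $u$, we may assume that $\om=0$. The equation is preserved when we dilate the coordinates and multiply $u$ and $\theta$ by the same constant. Hence we may assume that $u$ is defined near $\overline{B}_4\subset\C^n$, and that the potential of $\theta$ is $C^2$-close to $|z|^2$ on $B_5$.

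Using cutoff functions outside $B_4$, we extend $\theta$ and $\psi$ to $\C^n$, periodically for the lattice $(12\mathbb Z)^{2n}$. We arrange that $\theta$ is K\"ahler, that $\frac12\theta\leq\dd|z|^2\leq2\theta$, and that $\psi$ takes values in a compact subset of $S$.

We use two standard estimates. The first is the gradient estimate for the Poisson equation:
\begin{equation}\label{eq:interp}
|\nabla h(z)|\leq C\Big(r^{-1}\sup_{B_r(z)}|h|+r\sup_{B_r(z)}|\dd h|\Big).
\end{equation}

The second is the Evans--Krylov estimate in the form of \cite{Wang,TWWY}. \emph{Suppose that $\phi$ is smooth, that $G(\dd\phi)=b$, and that $|\phi|$, $|\dd\phi|$ and $\|b\|_{C^1}$ are at most $M$. Then $\phi$ satisfies an interior $C^{2,\alpha}$ bound, with $\alpha>0$ and the bound depending only on $M$ and the data.} Indeed, the infimum of the tangent planes of $G$ at forms of norm at most $M$ is a concave, uniformly elliptic operator of the real Hessian, and it is Lipschitz in $z$. When $b$ is smooth, higher regularity follows from Schauder theory.

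\section{Uniform estimates}

Throughout this section we work in the setting of Section~\ref{sect:local}.

\subsection{$C^2$ estimate}
The following computation is that of \cite{HMW,Sze}. We need its dependence on the parameter $A$ to be polynomial, so we give the details.

Fix $R\geq0$. Let $\phi$ be smooth, and put
\[
\chi=\dd\phi,\qquad b=G(\chi),\qquad\phi_0=\phi-R|z|^2,\qquad Q=|\nabla\phi_0|^2.
\]
Assume that $b\geq0$. Let $v$ satisfy \eqref{eq:sub}, and set $w=\phi-v$. Let $D>0$, $K\geq1$ and $A\geq1$ be constants such that $0\leq w\leq D$ and $Q+|\nabla w|^2\leq K$. Where $\lambda_1=\lambda_1(\chi)$ is positive, define
\[
H=\log\lambda_1-\tfrac12\log(2K-Q)-A\log(D+w).
\]

\begin{lemma}\label{lem:basic}
There is $C_0>0$, depending only on $R$ and the data, with the following property. Suppose that $H$ has a local maximum at a point where
\[
\lambda_1\geq N:=16nK(1+T+A^2/D).
\]
Then at this point, in normal coordinates diagonalizing $\chi$,
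\begin{equation}\label{eq:basic}
\frac{b_{1\bar1}}{\lambda_1}+\frac{\operatorname{Re}\sum_kb_k(\phi_0)_{\bar k}}{2K-Q}+\frac{A(\eta-b)}{D+w}\leq C_0.
\end{equation}
\end{lemma}

\begin{proof}
We may replace $\lambda_1$ in $H$ by the smooth function $\chi_{1\bar1}/\theta_{1\bar1}$, which touches it from below. At the point, put $F^i=g_i$ and $L=\sum F^i\partial_i\partial_{\bar i}$. Then $\sum F^i=1$ and $F^1\leq\dots\leq F^n$. Write
\[
a=\frac A{D+w},\qquad a'=\frac1{2(2K-Q)}\in\Big[\frac1{4K},\frac1{2K}\Big],\qquad Y_i=\frac{|\chi_{1\bar1i}|^2}{\lambda_1^2}.
\]
Since the gradient of $H$ vanishes,
\begin{equation}\label{eq:Y}
Y_i\leq2a'^2|Q_i|^2+2a^2|w_i|^2.
\end{equation}

Apply $\partial_1\partial_{\bar1}$ to $G(\chi)=b$, using the second derivative formula for functions of eigenvalues. The terms containing second derivatives of $g$ have a nonpositive sum, by joint concavity in $(\lambda,s)$. The off-diagonal terms $\frac{F^i-F^j}{\lambda_i-\lambda_j}|\chi_{i\bar j1}|^2$ are also nonpositive, and we keep only those with $j=1$. We have $\chi_{i\bar11}=\chi_{1\bar1i}$, and the curvature terms are $O(\lambda_1)$ by \eqref{eq:lower}. Therefore
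\[
L\log\frac{\chi_{1\bar1}}{\theta_{1\bar1}}\geq\frac{b_{1\bar1}}{\lambda_1}-C+\sum_{\lambda_i<\lambda_1}\frac{\lambda_1(F^i-F^1)}{\lambda_1-\lambda_i}Y_i-\sum_iF^iY_i.
\]
Differentiating the equation once gives $\sum_iF^i(\phi_0)_{i\bar ik}=b_k+O(1)$, so
\[
LQ\geq\tfrac12\sum_iF^i\lambda_i^2+2\operatorname{Re}\sum_kb_k(\phi_0)_{\bar k}-CK.
\]
By concavity of $G$ and \eqref{eq:sub} with $\nu=dz^1$, we have $-Lw\geq\eta-b-TF^1$.

Let $E$ denote the left-hand side of \eqref{eq:basic}. The inequality $LH\leq0$ now yields
\begin{equation}\label{eq:LH}
\begin{split}
C\geq{}&E+\frac1{8K}\sum_iF^i\lambda_i^2-aTF^1+\sum_iF^i\Big(2a'^2|Q_i|^2+\frac{a^2}A|w_i|^2\Big)\\
&+\sum_{\lambda_i<\lambda_1}\frac{\lambda_1(F^i-F^1)}{\lambda_1-\lambda_i}Y_i-\sum_iF^iY_i.
\end{split}
\end{equation}
Put $\e=1/(4A)$. We absorb each term $F^iY_i$ separately.

\smallskip\noindent
{\bf Case 1:} $F^i>F^1/\e$ and $\lambda_i\geq-\e\lambda_1$. Then $\lambda_i<\lambda_1$ and
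\[
\frac{\lambda_1(F^i-F^1)}{\lambda_1-\lambda_i}\geq\frac{1-\e}{1+\e}F^i\geq(1-2\e)F^i.
\]
By \eqref{eq:Y}, the remainder $2\e F^iY_i$ is at most $F^i(2a'^2|Q_i|^2+a^2|w_i|^2/A)$.

\smallskip\noindent
{\bf Case 2:} $\lambda_i<-\e\lambda_1$. Then $i\neq1$ and $|\lambda_i|\geq4aK$. Hence \eqref{eq:Y} gives
\[
F^iY_i\leq2a'^2F^i|Q_i|^2+\frac{F^i\lambda_i^2}{8K}.
\]

\smallskip\noindent
{\bf Case 3:} $F^i\leq F^1/\e$. Since $a\leq A/D$ and $\lambda_1\geq N$,
\[
F^iY_i\leq2a'^2F^i|Q_i|^2+\frac{8A^3K}{D^2}F^1\leq2a'^2F^i|Q_i|^2+\frac{F^1\lambda_1^2}{16nK}.
\]

\smallskip
After these absorptions, at least $F^1\lambda_1^2/(16K)$ remains in \eqref{eq:LH}. This dominates $aTF^1$, so $E\leq C$.
\end{proof}

\begin{proposition}\label{prop:three}
Let $U\Subset B_4$ be open, and let $\phi$ be a smooth solution of $G(\dd\phi)=0$ near $\overline U$. Let $v,w,D,K$ be as above on $\overline U$, with $R=0$. Suppose that $|\dd\phi|\leq M$ on $\overline U$, where $M\geq e$. Let $0<\kappa\leq1$, and suppose that at each point of $\partial U$,
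\[
w\geq\kappa D\qquad\text{or}\qquad|\dd\phi|\leq M'.
\]
Put $A=\max\{2\kappa^{-1}\log M,\ 4C_0D/\eta\}$. Then
\[
|\dd\phi|\leq C\big(M'+K(1+T+A^2/D)\big)e^{Aw/D}\qquad\text{on }U.
\]
\end{proposition}

\begin{proof}
Consider the maximum over $\overline U$ of
\[
\lambda_1\,(2-Q/K)^{-1/2}(1+w/D)^{-A}.
\]
At an interior maximum we have $\lambda_1<N$, since otherwise \eqref{eq:basic} would give $2C_0\leq A\eta/(2D)\leq C_0$. On $\partial U$ the function is at most $M'$ or $M(1+\kappa)^{-A}\leq1$. Thus
\[
\lambda_1\leq\sqrt2\max\{N,M'\}(1+w/D)^A,
\]
and we conclude by \eqref{eq:lower}.
\end{proof}

\subsection{Approximating a viscosity solution}

\begin{proposition}\label{prop:approx}
Let $u$ be a viscosity solution near $\overline B_4$. Assume that one of the following holds:
\begin{itemize}
\item[(a)] $u\in C^{0,\alpha}$ with $0<\alpha\leq1$, in which case we put $\varrho(\delta)=\delta^\alpha$;
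\item[(b)] $u\in C^1$ and $\nabla u$ has modulus $\varpi$, in which case we put $\varrho(\delta)=\delta(\varpi(\delta)+\delta)$.
\end{itemize}
Then for each small $\delta>0$ there is a smooth solution $\hat u$ of $G(\dd\hat u)=0$ on $B_1$ with
\[
|\hat u-u|\leq C\varrho(\delta),\qquad|\dd\hat u|\leq C\delta^{-2}\varrho(\delta).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: extension to a torus.}
Choose $\uu=R|z|^2-R'$ such that
\[
G(\dd\uu)\geq1,\qquad\uu\leq u-1\ \text{ on }\overline B_2,\qquad\uu\geq u+1\ \text{ on }\overline B_4\setminus B_3.
\]
For periodic $\xi$, write $\cG[\xi]=G(\dd\uu+\dd\xi)$. This is an operator on the torus $\C^n/(12\mathbb Z)^{2n}$.

Let $\mu$ be a smooth convex function with $\mu(x)=0$ for $x\leq-1$ and $\mu(x)=x$ for $x\geq1$. The function $y=\mu(u-\uu)$ vanishes outside $B_3$. We extend it periodically, and note that $\uu+y=u$ on $\overline B_2$. We claim that for $0\leq t\leq1$,
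\begin{equation}\label{eq:ty}
\cG[\xi]\geq1-t\qquad\text{wherever $\xi$ touches $ty$ from above.}
\end{equation}
By concavity it suffices to treat $t=1$. If $y=0$ at the contact point, then $\xi$ has a local minimum there, and $\cG[\xi]\geq\cG[0]\geq1$. Otherwise $0<\mu'\leq1$ at that point, and $\tilde\xi=\mu^{-1}(\xi)$ touches $u-\uu$ from above. Since $\dd\xi\geq\mu'\,\dd\tilde\xi$, we get
\[
\cG[\xi]\geq\mu'\cG[\tilde\xi]+(1-\mu')\cG[0]\geq0.
\]

\emph{Step 2: the penalized equation.}
Let $y_\delta$ be a standard mollification of $y$ at scale $\delta$. Then
\[
|y_\delta-y|\leq\tau:=C\varrho(\delta),\qquad|D^2y_\delta|\leq C\delta^{-2}\varrho(\delta).
\]
Let $0\leq\zeta\leq1$ be a periodic cutoff function, equal to $1$ on $B_1$ and supported in the translates of $B_2$. For a large number $j$ and $0\leq t\leq1$, put
\[
h_t=-(1-t)j^{-1}\log\cG[0]+t(y_\delta+4\tau\zeta).
\]
Then $|h_t-ty|\leq5\tau$ and $\|h_t\|_{C^2}\leq\La:=C\delta^{-2}\varrho(\delta)$, and we may assume $\La\geq1$. We solve on the torus
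\begin{equation}\label{eq:pen}
\cG[\phi_0]=b:=e^{j(\phi_0-h_t)}.
\end{equation}
For $t=0$ the function $\phi_0=0$ is a solution. The linearization $L-jb$ is invertible, so it remains to prove a priori estimates. Below, $j$ is large depending on $\delta$, and $C$ is independent of $j$, $t$ and $\delta$.

At a maximum of $\phi_0-h_t$ we have $b\leq\cG[h_t]\leq C\La$. Hence
\begin{equation}\label{eq:upper}
\phi_0\leq h_t+\tau.
\end{equation}
At a minimum of $\phi_0-(1-\tau)ty$, \eqref{eq:ty} gives $b\geq\tau$, so $\phi_0\geq h_t-\tau$ at that point. Together these imply
\begin{equation}\label{eq:C0}
|\phi_0-ty|+|\phi_0-h_t|\leq C\tau\qquad\text{everywhere.}
\end{equation}

Next, apply Lemma~\ref{lem:basic} to $\phi=\uu+\phi_0$, with $D=2\sup|y|+2$ and
\begin{gather*}
v=\uu-D/2,\qquad T=0,\qquad\eta=1,\qquad A=1+4C_0D,\\
K=1+2\sup|\nabla\phi_0|^2+\sup|\nabla h_t|^2.
\end{gather*}
The function $H$ is periodic. Suppose that $\lambda_1\geq N+C\La$ at its maximum, with $C$ large. Differentiating the definition of $b$, we find
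\[
b_{1\bar1}\geq\tfrac12jb\lambda_1,\qquad\operatorname{Re}\sum_kb_k(\phi_0)_{\bar k}\geq-\tfrac14jb|\nabla h_t|^2\geq-\tfrac14jbK.
\]
Then \eqref{eq:basic} gives $\frac14jb+a(1-b)\leq C_0$, where $a=A/(D+w)$. This is impossible when $j\geq4A/D$, because $a>2C_0$. Therefore
\[
M:=\sup|\dd\phi|\leq C(K+\La).
\]
By \eqref{eq:interp} and \eqref{eq:C0},
\[
|\nabla h_t|^2\leq C\La,\qquad|\nabla(\phi_0-h_t)|^2\leq C\tau(M+\La).
\]
So $M\leq C\La+C\tau M$, and $M\leq C\La$ for small $\delta$. For fixed $j$, the Evans--Krylov and Schauder estimates now show that \eqref{eq:pen} is solvable for $t=1$.

\emph{Step 3: the limit $j\to\infty$.}
Let $t=1$. By \eqref{eq:upper}, $\phi\leq u+2\tau$ on $\partial B_2$. Since $G(\dd\phi)>0$ and $u$ is a viscosity solution, $\phi-u$ has no local maximum in $B_2$. Hence $\phi\leq u+2\tau$ in $B_2$, and so $\phi_0\leq h_1-\tau$ on $B_1$. It follows that
\[
b+|\nabla b|\leq Cj\La e^{-j\tau}\longrightarrow0\qquad\text{on }B_1.
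\]
By the Evans--Krylov estimate, a subsequence of the functions $\phi$ converges in $C^2_{loc}(B_1)$ to a $C^{2,\alpha}_{loc}$ solution $\hat u$. This solution is smooth and satisfies the stated bounds.
\end{proof}

\subsection{Comparison of two solutions}
The exponent $p$ enters through the next lemma.

\begin{lemma}\label{lem:step}
There is $c_0>0$ with the following property. Let $\hat u$ and $\phi$ be smooth solutions near $\overline B_\rho(z_0)\subset B_1$, and let $0<\e<1$. Suppose that on this ball
\[
|\dd\hat u|\leq\La,\qquad|\dd\phi|\leq M,\qquad|\nabla\hat u|^2+|\nabla\phi|^2\leq K,
\]
with $\La,K\geq1$ and $M\geq e$. If $|\phi-\hat u|\leq c_0\e\rho^2\La^{1-p}$ on the ball, then
\[
|\dd\phi|(z_0)\leq C_\e K\La^p\rho^{-2}M^\e.
\]
\end{lemma}

\begin{proof}
Integrate the second inequality of \eqref{eq:g} along the segment from $\dd\hat u$ to $\dd\hat u+\La\,i\nu\wedge\bar\nu$. This gives
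\[
G(\dd\hat u+\La\,i\nu\wedge\bar\nu)\geq3\eta,\qquad\eta:=8c_0\La^{1-p},
\]
if $c_0$ is small enough. Hence
\[
v=\hat u-\eta|z-z_0|^2-\e\eta\rho^2/8
\]
satisfies \eqref{eq:sub} with $T=\La$. With $D=2\eta\rho^2$, the function $w=\phi-v$ satisfies
\[
0\leq w\leq D,\qquad w\geq D/2\ \text{ on }\partial B_\rho(z_0),\qquad w(z_0)\leq\e D/8.
\]
Apply Proposition~\ref{prop:three} with $\kappa=1/2$. Here $A\leq4\log M+C$, so both $e^{Aw(z_0)/D}$ and $A^2$ are at most $C_\e M^{\e/2}$.
\end{proof}

\begin{definition}
Let $V\subset B_1$ be open and let $\gamma>0$. A family $(u_\tau)_{0<\tau\leq\tau_0}$ of smooth solutions \emph{approximates $u$ with order $\gamma$ on $V$} if, on each compact subset of $V$,
\[
|u_\tau-u|\leq C\tau,\qquad|\dd u_\tau|\leq C\tau^{-\gamma}.
\]
\end{definition}

By Proposition~\ref{prop:approx}, a $C^{0,\alpha}$ solution has such a family of order $2/\alpha-1$ on $B_1$. For any family of order $\gamma$, \eqref{eq:interp} gives $|\nabla(u_\tau-u_{2\tau})|^2\leq C\tau^{1-\gamma}$ locally. Summing over dyadic scales, we get on compact sets
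\begin{equation}\label{eq:grad}
|\nabla u_\tau|^2\leq
\begin{cases}
C&\text{if }\gamma<1,\\
C\tau^{1-\gamma}(1+|\log\tau|)^2&\text{if }\gamma\geq1.
\end{cases}
\end{equation}

\begin{proposition}\label{prop:boot}
If $u$ is approximated with order $1/(2p)$ on $V$, then $u$ is smooth on $V$. Its interior norms depend only on the data, $\sup|u|$, $\tau_0$ and the constants in the approximation.
\end{proposition}

\begin{proof}
Fix concentric balls $B'_r\subset B'_{2r}\Subset V$. The gradients of the $u_\tau$ are uniformly bounded on $B'_{2r}$ by \eqref{eq:grad}. For fixed $\tau$, put
\[
M(s)=\max\Big\{e,\ \sup_{B'_s}|\dd u_\tau|\Big\}.
\]
Given $\rho$ with $s+\rho\leq2r$, let $\tau'=c_1\rho^4$, where $c_1>0$ is a small constant. Suppose that $\tau\leq\tau'$, and take
\[
\phi=u_\tau,\qquad\hat u=u_{\tau'},\qquad\La=C(\tau')^{-1/(2p)}.
\]
Then $|\phi-\hat u|\leq C\tau'$, while $\rho^2\La^{1-p}\geq C^{-1}\rho^2(\tau')^{1/2}$. If $c_1$ is small enough, Lemma~\ref{lem:step} applies with $\e=1/2$ at every point of $B'_s$. It gives
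\[
M(s)\leq C\rho^{-4}M(s+\rho)^{1/2}.
\]

Starting from $s=r$, iterate this inequality with $\rho_k=2^{-k}r$ for $k=1,\dots,J$. Here $J$ is the largest integer with $c_1\rho_J^4\geq\tau$, so $2^{-J}\leq C\tau^{1/4}$. We obtain
\[
\log M(r)\leq C\sum_{k\geq1}k2^{-k}+2^{-J}\log M(2r)\leq C+C\tau^{1/4}|\log\tau|.
\]
The right-hand side is bounded as $\tau\to0$. The Evans--Krylov and Schauder estimates for $u_\tau$ therefore pass to the limit.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The normalization of Section~\ref{sect:local} preserves the hypothesis on $\varpi$. Since $u$ is Lipschitz, it has an approximating family $(u_\tau)$ of order $1$ on $B_1$.

Let $\hat u$ be given by Proposition~\ref{prop:approx}(b) at scale $\delta$, and put $\La=C\delta^{-2}\varrho(\delta)$. Then
\[
\La^{p-1}\sup|\hat u-u|\leq C\delta^{2-2p}\varrho(\delta)^p=C\Big(\frac{\varpi(\delta)+\delta}{\delta^{1-2/p}}\Big)^p\longrightarrow0\qquad\text{as }\delta\to0.
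\]
We may thus fix $\delta$ so that, for all small $\tau$, Lemma~\ref{lem:step} applies to $\phi=u_\tau$ at every $z_0\in B_{1/2}$, with $\rho=1/4$ and $\e=1/(4p)$. Together with \eqref{eq:grad}, it gives
\[
|\dd u_\tau|\leq C(1+|\log\tau|)^2\tau^{-1/(4p)}\qquad\text{on }B_{1/2}.
\]
So the family has order $1/(2p)$ on $B_{1/2}$, and Proposition~\ref{prop:boot} applies. All the constants depend only on the quantities listed in the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Suppose that $(v-u)|_\Sigma$ has a local maximum at a point, which we take as the origin in Section~\ref{sect:local}. Subtract from $v$ a constant and a small multiple of $|z|^2$. Then $v$ is still a $C$-subsolution near $0$, and
\[
u(0)=v(0),\qquad u>v\quad\text{on }\Sigma\setminus\{0\}\text{ near }0.
\]
Let $(u_\tau)$ be an approximating family given by Proposition~\ref{prop:approx}(a).

\smallskip
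\emph{Claim. If the family has order $\gamma$ on a neighborhood $V$ of $0$, then for each $\gamma'>\max\{\gamma-1,0\}$ it has order $\gamma'$ on a smaller neighborhood of $0$.}

\smallskip
Fix $\gamma''$ with $\max\{\gamma-1,0\}<\gamma''<\gamma'$. Near each point of $V\setminus\Sigma$, Lemma~\ref{lem:step} applies with $\hat u=u$ and $\phi=u_\tau$, for arbitrarily small $\e$, once $\tau$ is small. By \eqref{eq:grad}, the family therefore has order $\gamma''$ on $V\setminus\Sigma$.

Choose a small ball $B\Subset V$ centered at $0$, and $0<d\leq1$ such that $u-v>2d$ on $\Sigma\cap\partial B$. For $0<\e<d$, set
\[
W=\{z\in B:u-v>-\e\},\qquad Z=\{z\in\partial W:u-v\leq2d\}.
\]
A point of $\partial W$ either lies on $\partial B$ or satisfies $u-v=-\e$. Hence the compact set $Z$ does not meet $\Sigma$, and $|\dd u_\tau|\leq C\tau^{-\gamma''}$ on $Z$.

Put $w=u_\tau-v+2\e$ and $D=\sup_B(u-v)+3$. For small $\tau$,
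\[
0\leq w\leq D\ \text{ on }\overline W,\qquad w\geq d\ \text{ on }\partial W\setminus Z.
\]
Moreover $w\leq4\e$ on $V'=\{z\in B:|u-v|<\e\}$, which is a neighborhood of $0$ contained in $W$.

Apply Proposition~\ref{prop:three} on $W$ with the $C$-subsolution $v-2\e$, and with
\[
\kappa=d/D,\qquad M=C\tau^{-\gamma},\qquad M'=C\tau^{-\gamma''}.
\]
For small $\tau$ we have $A=2\kappa^{-1}\log M$, and $KA^2\leq C\tau^{-\gamma''}$ by \eqref{eq:grad}. Thus
\[
|\dd u_\tau|\leq C\tau^{-\gamma''-8\gamma\e/d}\qquad\text{on }V'.
\]
Since $d$ does not depend on $\e$, the claim follows by taking $\e$ small.

\smallskip
After finitely many applications of the claim, the family has order $1/(2p)$ near $0$. By Proposition~\ref{prop:boot}, $u$ is smooth near $0$. This contradicts $0\in\Sigma$ and proves the first assertion.

For (i), suppose that $\Sigma$ meets $\{v>u\}$. Then the maximum of $v-u$ on $\Sigma\cap\overline U$ is positive, so it is attained in $U$. This contradicts the first assertion.

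For (ii), suppose that $\xi$ is strictly plurisubharmonic and that $\xi|_\Sigma$ has a local maximum at $0$. Subtracting a small multiple of $|z|^2$, we make this maximum strict. The function $v=u_\tau+\xi$ satisfies $G(\dd v)>0$, so it is a $C$-subsolution. As $v-u\to\xi$ locally uniformly, $(v-u)|_\Sigma$ has a local maximum near $0$ for small $\tau$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quot}]
Let $\cC$ be the set of $(\lambda,s)\in\Gamma_k\times(0,\infty)$ with
\[
(\sigma_k/\sigma_l)^{1/(k-l)}\geq s.
\]
The left-hand side is increasing, concave and homogeneous of degree one, and it tends to $0$ on $\partial\Gamma_k$. This gives (A1), and also the second inequality of (A2).

For the first inequality we use the Newton--Maclaurin inequalities and the following standard facts (see \cite{XJW}). If $\lambda\in\Gamma_j$ and $\lambda'=(\lambda_2,\dots,\lambda_n)$, then
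\[
\lambda_j>0,\qquad\lambda'\in\Gamma_{j-1},\qquad\lambda_1\sigma_{j-1}(\lambda')\geq C^{-1}\sigma_j(\lambda),\qquad\sigma_j(\lambda)\leq C\lambda_1\sigma_{j-1}(\lambda).
\]
Let $h=\log(\sigma_k/\sigma_l)$. Its smallest partial derivative is
\[
h_1=\frac{\sigma_{k-1}(\lambda')\sigma_l(\lambda')-\sigma_k(\lambda')\sigma_{l-1}(\lambda')}{\sigma_k\sigma_l}
\geq\frac{\sigma_{k-1}(\lambda')\sigma_l(\lambda')}{C\sigma_k\sigma_l}
\geq\frac{\sigma_{l+1}}{C\lambda_1^2\sigma_l},
\]
where $\sigma_{-1}=0$. Also $\sum h_i\leq n\sigma_{k-1}/\sigma_k$. On $\partial\cC$ the quotient $\sigma_k/\sigma_l$ is bounded above and below, locally uniformly in $s$. Therefore
\[
\frac{h_1}{\sum h_i}\geq\frac1{C\lambda_1^2}\,\frac{\sigma_{l+1}}{\sigma_{k-1}}.
\]
The last quotient is bounded below if $k=l+1$, and it is at least $C^{-1}\lambda_1^{-(k-l-2)}$ if $k\geq l+2$. Thus (A2) holds with $p=\max\{k-l,2\}$, and Theorem~\ref{thm:1} applies.

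We now give the singular solutions, which are variants of B\l ocki's example \cite{Blo}. Take the flat metric on $\C^n$ and $\om=0$, and put $P=1+|z_1|^2$.

Suppose first that $p=k-l\geq2$. Set
\[
r=|(z_2,\dots,z_k)|,\qquad a=1-1/p,\qquad u=Pr^{2a}.
\]
For $r>0$, the complex Hessian of $u$ has $k$ positive eigenvalues and $n-k$ zero eigenvalues. A direct computation gives $\sigma_j=r^{-2j/p}P_j$, where
\[
\sum_jP_jx^j=\big(1+(r^2+a^2P)x+a^2r^2x^2\big)(1+aPx)^{k-2}.
\]
Since $l<k$, the polynomial $P_l$ is positive on all of $\C^n$. Hence
\[
\sigma_k/\sigma_l=a^kP^{k-2}/P_l
\]
extends smoothly and positively across $\{r=0\}$. No smooth function touches $u$ from above at a point of $\{r=0\}$. A function touching from below has nonpositive complex Hessian on this $(n-k+1)$-dimensional subspace. Its eigenvalues then satisfy $\lambda_k\leq0$, so they lie outside $\Gamma_k$. Thus $u$ is a viscosity solution, and it has the stated regularity.

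Suppose next that $k=l+1\geq2$. Set
\[
u=(k-1)\big(|z_1|^2+\dots+|z_k|^2+2P|z_2|\big).
\]
For $z_2\neq0$, the nonzero eigenvalues divided by $k-1$ are $1+x_1,\,1+x_2,\,1,\dots,1$, where $x_1,x_2>0$ and $x_1x_2=1$. Hence $\sigma_{k-1}/\sigma_k=1$. Along $\{z_2=0\}$ there are again no test functions from above. By interlacing, the eigenvalues of a test function from below are dominated by a vector
\[
(t,k-1,\dots,k-1,0,\dots,0),\qquad t>0,
\]
with $k$ nonzero entries. At this vector $\sigma_{k-1}/\sigma_k=1+1/t>1$, so it lies outside $\cC_1$. Thus $u$ is a locally Lipschitz viscosity solution with $\psi=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:J}]
On $\{\theta>0\}$, equation \eqref{eq:J} has the form \eqref{eq:main} with
\[
\cC=\Big\{\lambda\in\Gamma_n:\ \sum_i\frac1{\lambda_i}+\frac{s^{n+1}}{\lambda_1\cdots\lambda_n}\leq c\Big\},\qquad
\psi=\Big(\frac{\beta\om^n}{\theta^n}\Big)^{1/(n+1)}.
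\]
When $\beta=0$ we omit $s$. The second term in the definition of $\cC$ is the perspective of the convex function $1/(\lambda_1\cdots\lambda_n)$, so $\cC$ is convex. On $\partial\cC$ we have $1/c\leq\lambda_n\leq C$. For the natural defining function this gives
\[
C^{-1}\leq\sum f_i\leq C,\qquad f_i\geq\lambda_i^{-2},\qquad|\partial_sf|\leq C.
\]
Hence (A1) and (A2) hold with $p=2$, and Theorem~\ref{thm:1} gives (i).

For (ii), we use Tsuji's barrier \cite{Tsu}, as in \cite{To}. Let $s_D$ be a defining section of $D$, with a smooth Hermitian norm. Since \eqref{eq:cone} is an open condition, $v_\e=v+\e\log|s_D|^2$ is a $C$-subsolution on $X\setminus D$ for small $\e>0$. The function $v_\e-u$ tends to $-\infty$ along $D$. If the singular set in $X\setminus D$ were nonempty, $v_\e-u$ would attain a maximum on it, contrary to Theorem~\ref{thm:2}.
\end{proof}

\begin{remark}
For $k=n$, the second example above is a Lipschitz, nonsmooth solution of the J-equation with constant coefficients. So Corollary~\ref{cor:J}(i) is optimal for $\beta=0$ in every dimension. Our results do not cover points where $\theta$ degenerates, non-K\"ahler background metrics, or solutions which are not H\"older continuous.
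\end{remark}

\end{document}
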